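\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal $M(x)$ estimates for Beurling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Beurling generalized numbers, positive density and a Chebyshev
bound are known to give $M(x)=o(x)$ for the sum of the Moebius
function. We determine how large a power of $\log x$ can be saved
under a weak remainder hypothesis. If $N(x)=ax+O(x/\log^\gamma x)$
with $0<\gamma\le1$, then, with no assumption on the primes,
$M(x)\ll x/\log^{\delta(\gamma)-\e}x$, where
$\delta(\gamma)\ge\gamma/4$ is given by an extremal problem for cosine
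polynomials. The same bound follows from an integral hypothesis and a
weakened Chebyshev condition. Examples show that $\delta(\gamma)$ is
best possible for every such $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

For the rational integers, the Prime Number Theorem (PNT) is
equivalent to each of the estimates $\sum_{n\le x}\mu(n)=o(x)$ and
$\sum_{n\le x}\mu(n)/n=o(1)$. For Beurling generalized (g-)numbers
these estimates may fail. We ask how much cancellation is forced by a
given degree of regularity of the integers.

A g-number system \cite{DZ} is a pair of non-decreasing right
continuous functions $N$, $\Pi$ supported in $[1,\infty)$, with
$\Pi(1)=0$ and $\mathrm{d}N=\exp^*(\mathrm{d}\Pi)$ in the sense of
multiplicative convolution. It is discrete if
$\Pi(x)=\sum_{p_j^k\le x}1/k$ for an unbounded sequence
$1<p_1\le p_2\le\cdots$; then $N$ counts the products of the $p_j$. We
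put $\mathrm{d}\psi=\log x\dd\Pi$,
$\mathrm{d}M=\exp^*(-\mathrm{d}\Pi)$, and
\[
m(x)=\int_{1^-}^x\frac{\mathrm{d}M(u)}{u},\qquad
\zeta(s)=\int_{1^-}^\infty x^{-s}\dd N(x).
\]
Note that $|\mathrm{d}M|\le\mathrm{d}N$.

Debruyne, Diamond, and Vindas \cite[Thm.~3.1]{DDV}, improving on Zhang
\cite{Zh}, proved that $M(x)=o(x)$ if $\psi(x)\ll x$, $N(x)\sim ax$
with $a>0$, and
\begin{equation}\label{int}
\int_1^\infty\frac{|N(x)-ax|}{x^{\sigma+1}}\dd x\ll(\sigma-1)^{-\beta},
\qquad 1<\sigma<2,
\end{equation}
for some $\beta<1/2$. In particular, it suffices that $\psi(x)\ll x$
and
\begin{equation}\label{pt}
N(x)=ax+O(x/\log^\gamma x)
\end{equation}
with $\gamma>1/2$. Debruyne, Maes, and Vindas \cite{DMV} later showed
that $\psi(x)\ll x$ and $N(x)\sim ax$ are enough, while Vindas
\cite{V} showed that the PNT alone is not. These results give no rate.
Logarithmic savings can be derived from \eqref{pt} by Tauberian
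methods when $\zeta$ has some boundary regularity, see e.g.~\cite{SS},
but we know of no earlier rate for $\gamma\le1$.

In this article we find the optimal exponent. Call a cosine polynomial
$b_0+\cos y+\sum_{k\ge2}b_k\cos ky$ \emph{admissible} if it is
non-negative, all $b_k\ge0$, and $B=\sum_{k\ge2}b_k\le1$. Taking the
infimum over admissible polynomials, set
\[
\theta(\beta)=\inf\,(b_0+\beta B),\qquad
\delta(\gamma)=1-\theta(1-\gamma).
\]
We show that $M(x)/x$ and $m(x)$ are
$O((\log x)^{\theta(\beta)-1+\e})$ (a) under \eqref{int}, for any
$\beta\in[0,1)$, together with a weakened Chebyshev bound, or (b)
under \eqref{pt} alone, for any $\gamma=1-\beta\in(0,1]$. We then give
examples showing that $\theta(\beta)$ cannot be lowered, even for
discrete systems satisfying the PNT. We do not decide whether the $\e$
is needed, nor what the best exponent is for $\gamma>1$.

Implied constants may depend on the system, on $\beta$, and on $\e>0$,
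which is arbitrary and need not be the same at each occurrence.

\section{Integral hypothesis}

\begin{theorem}\label{main}
Let $0\le\beta<1$. Suppose that a g-number system satisfies
\eqref{int} for some $a>0$, and that
\begin{equation}\label{wc}
\int_x^{x\exp(\log^\beta x)}\frac{\mathrm{d}\psi(u)}{u}\ll\log^\beta x,
\qquad x\ge e.
\end{equation}
Then, for every $\e>0$,
\begin{equation}\label{res}
m(x)\ll(\log x)^{\theta(\beta)-1+\e}\quad\text{and}\quad
M(x)\ll x(\log x)^{\theta(\beta)-1+\e}.
\end{equation}
\end{theorem}

Since $\psi(x)\ll x$ implies \eqref{wc}, and $\theta(\beta)<1$ by the
next lemma, this contains \cite[Thm.~3.1]{DDV}. The range of $\beta$
cannot be extended: the system of \cite[Ex.~4.2]{DDV} has
$\psi(x)\ll x$ and $N(x)\ll x$, hence satisfies \eqref{int} with
$\beta=1$, but $M(x)\ne o(x)$.

\begin{lemma}\label{theta}
For $0\le\beta<1$,
\[
\max\Big\{\frac{1+\beta}2,\ \beta^{1/4}\Big\}\le\theta(\beta)\le
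\min\Big\{\frac{3+\beta}4,\ \frac{5(1+\beta)}8\Big\}.
\]
Thus $\gamma/4\le\delta(\gamma)\le\gamma/2$, and
$\delta(\gamma)=\gamma/4+O(\gamma^2)$.
\end{lemma}

\begin{proof}
The upper bounds come from $3+4\cos y+\cos2y=2(1+\cos y)^2$ and
$5+8\cos y+4\cos2y+\cos3y=(1+\cos y)(1+2\cos y)^2$. Evaluating an
admissible polynomial at $\pi$ gives $b_0+B\ge1$, and integrating it
against $1-\cos y$ gives $b_0\ge1/2$. Hence
$b_0+\beta B\ge(1+\beta)/2$. Integrating it against the non-negative
theta function $1+2\sum_{k\ge1}(-1)^k\beta^{k^2/4}\cos ky$ gives
$b_0+\beta B\ge\beta^{1/4}$.
\end{proof}

As in \cite{Zh,DDV,DMV}, the proof of the theorem follows Hal\'asz's
plan of separating a logarithmic derivative by the Cauchy--Schwarz
inequality. The main new step is Lemma~\ref{key}: the sum of
$|1/((s-1)\zeta(s))|$ over a well-spaced set obeys essentially the
same bound as a single term.

For the rest of the section assume \eqref{int}, and write
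$\theta=\theta(\beta)$ and $Z(s)=\zeta(1+s)$, where $s=\sigma+it$ and
$\sigma>0$. Let $P$, $\Lambda$, $\nu$ be the images of
$\mathrm{d}\Pi(x)/x$, $\mathrm{d}\psi(x)/x$, $\mathrm{d}N(x)/x$ under
$v=\log x$. Convolution is henceforth additive. Then
\[
\log Z(s)=\int e^{-sv}\dd P(v),\qquad
D(s):=-\frac{Z'(s)}{Z(s)}=\int e^{-sv}\dd\Lambda(v).
\]
Integration by parts and \eqref{int} give
\begin{equation}\label{Z}
Z(s)=a/s+O\big((1+|t|)\sigma^{-\beta}\big),\qquad 0<\sigma\le1.
\end{equation}
So $Z(\sigma)\asymp1+1/\sigma$ for all $\sigma>0$. Since $D(\sigma)$
decreases,
\begin{equation}\label{D}
|D(s)|\le D(\sigma)\le\frac2\sigma\log\frac{Z(\sigma/2)}{Z(\sigma)}
\ll\frac1\sigma,
\end{equation}
and therefore
\begin{equation}\label{H}
|Z(s')|\asymp|Z(s)|\quad\text{if }|s-s'|\ll\min\{\Re s,\Re s'\}.
\end{equation}

For $0<\sigma\le\tau$ we introduce
\begin{equation}\label{Q}
Q_{\sigma,\tau}(t)=\Big|\frac{Z(\sigma+it)}{Z(\tau+it)}\Big|
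=\exp\int\cos(tv)\dd\lambda(v),
\end{equation}
where $\mathrm{d}\lambda=(e^{-\sigma v}-e^{-\tau v})\dd P\ge0$. If
$\sigma\le1$ and $|t|\ll\tau$, then \eqref{Z} and \eqref{H} yield
\begin{equation}\label{Qb}
Q_{\sigma,\tau}(0)\ll\frac{\min\{\tau,1\}}\sigma,\qquad
Q_{\sigma,\tau}(t)\asymp\frac{\tau|Z(s)|}{1+\tau}
\ll\frac\tau{|s|}+\tau\sigma^{-\beta}.
\end{equation}
We treat simultaneously the two functions
\[
F_{-1}(s)=\frac1{sZ(s)},\qquad F_1(s)=\frac{sZ(s)}{(1+s)^2},
\]
and let $\kappa$ stand for either of $\pm1$. By \eqref{Qb},
\begin{equation}\label{FQ}
|F_\kappa(s)|\asymp\frac{Q_{\sigma,\tau}(t)^\kappa}{1+\tau}
\quad\text{if }\sigma\le\min\{\tau,1\}\text{ and }\tau\asymp|s|.
\end{equation}

\begin{lemma}\label{sup}
$F_\kappa(s)\ll\sigma^{-\theta-\e}$ for $0<\sigma\le1$ and all $t$.
\end{lemma}

\begin{proof}
For $\kappa=1$ use \eqref{Z} and $\theta\ge\beta$. For $\kappa=-1$ let
$Q=Q_{\sigma,|s|}$ and fix an admissible polynomial with
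$b_0+\beta B<\theta+\e$. Evaluating it at $tv$ and integrating against
$\mathrm{d}\lambda$, we get from \eqref{Qb}
\[
Q(t)^{-1}\le Q(0)^{b_0}\prod_{k\ge2}Q(kt)^{b_k}
\ll\sigma^{-b_0-\beta B}(1+|s|)^B.
\]
As $B\le1$, the claim follows from \eqref{FQ}.
\end{proof}

The next lemma uses the Wiener--Wintner inequality (see
\cite[\S3]{DDV}, where it is also applied to fractional powers of
$\zeta$): if $\omega_1,\omega_2$ are finite measures on $[0,\infty)$
with $|\omega_2|\le\omega_1$ and $I$ is an interval, their Fourier
transforms satisfy
$\int_I|\widehat\omega_2|^2\le2\int_{-|I|}^{|I|}|\widehat\omega_1|^2$.

\begin{lemma}\label{L1}
For $0<\sigma\le T$,
\[
J(\sigma):=\int_{-T}^TQ_{\sigma,T}(t)^\kappa\dd t\ll T(1+\sigma^{-\e}).
\]
\end{lemma}

\begin{proof}
Let $K\ge2$, and suppose first that $K\sigma\le T$ and
$K\sigma^{1-\beta}\le1$; in particular $K\sigma\le1$. Split $[-T,T]$
into intervals $I$ with $K\sigma\le|I|\le2K\sigma$. Take $\lambda$ as
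in \eqref{Q} with $\tau=K\sigma$. The Wiener--Wintner inequality for
$|\exp^*(\kappa\lambda/2)|\le\exp^*(\lambda/2)$ and \eqref{Qb} give
\[
\int_IQ_{\sigma,K\sigma}^\kappa\le
2\int_{-2K\sigma}^{2K\sigma}Q_{\sigma,K\sigma}
\ll K\sigma(\log K+K\sigma^{1-\beta})\ll|I|\log K.
\]
Now $Q_{\sigma,T}=Q_{\sigma,K\sigma}Q_{K\sigma,T}$, and by \eqref{H}
the last factor varies by a bounded ratio on each $I$. Hence
$J(\sigma)\le C(\log K)J(K\sigma)$, with $C$ independent of $K$,
$\sigma$, $T$.

Fix $K$ with $C\log K\le K^\e$ and apply this inequality as long as
the two conditions hold. We stop at some $\sigma'=K^j\sigma\le T$,
where $j\ge0$ and $K^j\le\max\{1,1/\sigma\}$. Either $\sigma'>T/K$ or
$\sigma'>K^{-1/(1-\beta)}$. Then $Q_{\sigma',T}\asymp1$, by \eqref{H}
in the first case and by $|Z(s)|^{\pm1}\le Z(\Re s)$ in the second.
Thus $J(\sigma)\ll K^{j\e}T$.
\end{proof}

Call a set \emph{$h$-spaced} if its points are at mutual distance at
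least $h$. The following repulsion estimate is of a kind familiar in
the theory of multiplicative functions, cf.~\cite{BGS}.

\begin{lemma}\label{rep}
Let $0<\sigma\le1$ and $\tau\ge\sigma^\beta$. If $t_1,\dots,t_R$ are
$\sigma^\beta$-spaced and lie in an interval of length $\tau$, then
\[
\min_rQ_{\sigma,\tau}(t_r)^\kappa\ll\tau\sigma^{-(1+\beta)/2-1/(2R)}.
\]
\end{lemma}

\begin{proof}
Write $Q=Q_{\sigma,\tau}$. Expanding
$\int|\kappa-R^{-1}\sum_re^{it_rv}|^2\dd\lambda(v)\ge0$ gives
\[
\frac2R\sum_r\log Q(t_r)^\kappa\le\Big(1+\frac1R\Big)\log Q(0)
+\frac1{R^2}\sum_{r\ne r'}\log Q(t_r-t_{r'}).
\]
By \eqref{Qb}, $Q(0)^{1+1/R}\ll\tau\sigma^{-1-1/R}$, and
$Q(t_r-t_{r'})\ll\tau\sigma^{-\beta}$ for $r\ne r'$. Since
$\tau\sigma^{-\beta}\ge1$, we obtain
$\min_rQ(t_r)^{2\kappa}\ll\tau^2\sigma^{-1-\beta-1/R}$.
\end{proof}

\begin{lemma}\label{key}
If $0<\sigma\le1$, $T\ge2$, and $\mathcal T\subset[-T,T]$ is
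$\sigma^\beta$-spaced, then
\[
\sum_{t\in\mathcal T}|F_\kappa(\sigma+it)|\ll\sigma^{-\theta-\e}\log^2T.
\]
\end{lemma}

\begin{proof}
Put $\tau_j=2^j\sigma^\beta$ for $j\ge0$ and
$X=C\sigma^{-(1+\beta)/2-\e}$. Say that $t\in\mathcal T$ is
\emph{$j$-large} if $Q_{\sigma,\tau_j}(t)^\kappa>\tau_jX$. For a
suitable constant $C$, Lemma~\ref{rep} with $R=\lceil1/\e\rceil$ shows
that any interval of length $\tau_j$ contains $O(1)$ points that are
$j$-large.

There are at most three points with $|t|\le\tau_0$, and
Lemma~\ref{sup} handles them. Now fix $n\ge1$ and consider the points
with $\tau_{n-1}<|t|\le\tau_n$. Only $O(1)$ of these are $n$-large,
and we again use Lemma~\ref{sup} for those. For each remaining point
there is a least $j\in[0,n]$ such that it is not $j$-large. Let
$\mathcal T_j$ be the set of points with a given $j$.

Any interval of length $\tau_j$ contains $O(1)$ points of
$\mathcal T_j$. For $j=0$ this is due to the spacing, and for $j\ge1$
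it holds because these points are $(j-1)$-large. For
$t\in\mathcal T_j$ choose an interval $I_t\subset[-\tau_n,\tau_n]$ of
length $\tau_j$ containing $t$. By \eqref{H},
\[
Q_{\sigma,\tau_n}(t)^\kappa\le\tau_jX\,Q_{\tau_j,\tau_n}(t)^\kappa
\ll X\int_{I_t}Q_{\tau_j,\tau_n}^\kappa.
\]
The $I_t$ have bounded overlap, so \eqref{FQ} and Lemma~\ref{L1} give
\[
\sum_{t\in\mathcal T_j}|F_\kappa(\sigma+it)|
\ll\frac X{1+\tau_n}\int_{-\tau_n}^{\tau_n}Q_{\tau_j,\tau_n}^\kappa
\ll\sigma^{-(1+\beta)/2-2\e}.
\]
There are $O(\log^2(T/\sigma))$ pairs $(j,n)$, and
$\theta\ge(1+\beta)/2$.
\end{proof}

Hypothesis \eqref{wc} enters only in the last lemma. Set
$\Delta(s)=|D(s)|+1/|s|$, so that $|F_\kappa'|\le3\Delta|F_\kappa|$.

\begin{lemma}\label{mean}
Assume also \eqref{wc}. For $0<\sigma_0\le1$ and $T\ge2$,
\[
\int_{-T}^T\Delta(\sigma_0+it)|F_\kappa(\sigma_0+it)|\dd t
\ll\sigma_0^{-\theta-\e}\log^2T.
\]
\end{lemma}

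\begin{proof}
We first show that, uniformly in $t_0$,
\begin{equation}\label{L2}
\int_{|t-t_0|\le\sigma^\beta}\Delta(\sigma+it)^2\dd t\ll\frac1\sigma,
\qquad0<\sigma\le1.
\end{equation}
The contribution of $1/|s|$ is clearly acceptable. Let
$h=\sigma^{-\beta}$ and
$\mathrm{d}\omega=e^{-(\sigma+it_0)v}\dd\Lambda$. Covering by
consecutive intervals $(w,w+w^\beta]$, we get from \eqref{wc} that
$\Lambda(u,u+h]\ll h+u^\beta$ for $u\ge0$. Hence
$|\omega|(u,u+h]\ll h$ for all real $u$. Plancherel's theorem for the
function $u\mapsto\omega(u,u+h]$ (Gallagher's device \cite{G}) gives
\[
\int_{|t|\le1/h}|\widehat\omega(t)|^2\dd t
\ll\frac1{h^2}\int|\omega(u,u+h]|^2\dd u
\ll|\omega|(\mathbb R)=D(\sigma),
\]
and \eqref{L2} follows from \eqref{D}.

Cover $[-T,T]$ minimally by consecutive intervals $I$ of length
$\sigma_0^\beta$. Write $F=F_\kappa$ and
$\|F\|_{\sigma,I}=(\int_I|F(\sigma+it)|^2\dd t)^{1/2}$. By \eqref{L2}
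and the Cauchy--Schwarz inequality, the integral in the lemma is
$\ll\sigma_0^{-1/2}\sum_I\|F\|_{\sigma_0,I}$. Moreover,
\begin{equation}\label{mink}
\sum_I\|F\|_{\sigma_0,I}\le\sum_I\|F\|_{1,I}
+\int_{\sigma_0}^1\sum_I\|F'\|_{\sigma,I}\dd\sigma.
\end{equation}
The first term on the right is $\ll\sigma_0^{-\beta/2}\log T$, as
$F(1+it)\ll1/(1+|t|)$. Given $\sigma$, group the $I$ into blocks $A$
of $q=\lceil(\sigma/\sigma_0)^\beta\rceil$ consecutive intervals,
extending the last block if necessary. Then
$\sigma^\beta\le|A|\le2\sigma^\beta$, and by \eqref{L2}
\[
\sum_{I\subset A}\|F'\|_{\sigma,I}\le q^{1/2}\|F'\|_{\sigma,A}
\ll(\sigma/\sigma_0)^{\beta/2}\sigma^{-1/2}\max_{t\in A}|F(\sigma+it)|.
\]
Points taken from alternate blocks are $\sigma^\beta$-spaced, so
Lemma~\ref{key} bounds the sum of these maxima. Thus \eqref{mink} is
\[
\ll\sigma_0^{-\beta/2}\Big(1+\int_{\sigma_0}^1
\sigma^{(1+\beta)/2-\theta-\e}\frac{\mathrm{d}\sigma}\sigma\Big)\log^2T
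\ll\sigma_0^{1/2-\theta-\e}\log^2T,
\]
where we used $\theta\ge(1+\beta)/2$ once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U=\log x\ge2$, $\sigma_0=1/U$, and $T=U^2$. Define on
$[0,\infty)$, and extend by zero,
\[
g(u)=ue^{-\sigma_0u}m(e^u),\qquad
\mathrm{d}\omega(u)=ue^{-\sigma_0u}\dd\nu(u).
\]
Their Fourier transforms are $-F_{-1}'(\sigma_0+it)$ and
$-Z'(\sigma_0+it)$. Since $|m(e^u)|\le\nu[0,u]\le eZ(1/u)\ll1+u$, we
have $|\mathrm{d}g|\le\mathrm{d}\omega+O(U)\dd u$.

Let $\phi(u)$ be the multiple of $u^{-4}\sin^4(u/4)$ with integral
$1$, and put $\phi_T(u)=T\phi(Tu)$. The transform $\widehat\phi_T$ is
supported in $[-T,T]$. By Fourier inversion and Lemma~\ref{mean},
\[
(\phi_T*g)(U)\ll\int_{-T}^T|F_{-1}'(\sigma_0+it)|\dd t\ll U^{\theta+\e}.
\]
On the line $\Re s=\sigma_0$ we have $Z'\ll U^2$, and also
$Z'\ll T\Delta|F_1|$ for $1\le|t|\le T$. So the same lemma gives, for
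every $u$,
\[
\omega[u-1/T,u+1/T]\ll\frac{(\phi_T*\omega)(u)}T
\ll\frac1T\int_{-T}^T|Z'(\sigma_0+it)|\dd t\ll U^{\theta+\e}.
\]
Hence $g(U)-g(U-h)\ll(1+T|h|)U^{\theta+\e}$ for all real $h$. As
$\int|u|\phi(u)\dd u<\infty$,
\[
Um(x)/e=g(U)=(\phi_T*g)(U)+O(U^{\theta+\e})\ll U^{\theta+\e}.
\]
The bound for $M$ follows from $M(x)=xm(x)-\int_1^xm(u)\dd u$.
\end{proof}

\section{Pointwise hypothesis}

When the remainder is bounded pointwise, nothing need be assumed about
the primes.

\begin{theorem}\label{point}
If a g-number system satisfies \eqref{pt} with $a>0$ and
$0<\gamma\le1$, then for every $\e>0$
\[
m(x)\ll\frac1{\log^{\delta(\gamma)-\e}x}\quad\text{and}\quad
M(x)\ll\frac x{\log^{\delta(\gamma)-\e}x}.
\]
\end{theorem}

Debruyne and Vindas \cite{DV} asked whether a system with
$N(x)=ax+o(x/\log x)$ can have $M(x)=o(x)$ but $m(x)\ne o(1)$. The
theorem shows that it cannot.

\begin{lemma}\label{cheb}
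If $0<\beta<1$, then \eqref{pt} with $\gamma=1-\beta$ implies
\eqref{int} and \eqref{wc}.
\end{lemma}

\begin{proof}
Condition \eqref{int} is immediate, so \eqref{D} is available. Divide
Chebyshev's identity $\int_1^x\log u\dd N(u)=\int_1^xN(x/u)\dd\psi(u)$
by $ax$ and put $x=e^w$. This gives, for $w\ge0$,
\begin{equation}\label{mert}
\Lambda[0,w]=w+O\Big((1+w)^\beta+
\int_{[0,w]}(1+w-v)^{\beta-1}\dd\Lambda(v)\Big).
\end{equation}
With a constant $K\ge1$ to be chosen, set
\[
h=h(U)=KU^\beta,\qquad S(U)=\frac1h\sup_{u\le U}\Lambda(u,u+h].
\]
Let $U$ be so large that $1\le h\le U/2$, and let $u\le U$. For
$w\in[u-h,u]$ we have $\Lambda(u,u+h]\le\Lambda(w,w+2h]$. Averaging
over $w$ and using \eqref{mert}, we find
\[
\Lambda(u,u+h]\le2h+O\Big(U^\beta+\frac1h\int_{u-h}^{u+2h}
\!\int_{v\le w}(1+w-v)^{\beta-1}\dd\Lambda(v)\dd w\Big).
\]
Split the range of $v$ into the intervals $(u+(2-j)h,\,u+(3-j)h]$,
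$1\le j\ll U/h$. Each has $\Lambda$-measure at most $2hS(2U)$. For $v$
in the $j$th interval, the integral over $w$, divided by $h$, is
$\ll(jh)^{\beta-1}$. The double integral therefore contributes
$\ll U^\beta S(2U)$, and so
\[
S(U)\le2+CK^{-1}(1+S(2U))
\]
with $C\ge1$ independent of $K$. Take $K=4C$. Then
$S(U)\le3+S(2U)/4$ for all large $U$. Since
$S(U)\le\Lambda[0,2U]\le e^2D(1/U)\ll U$, iteration gives $S(U)\le4$,
which implies \eqref{wc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
For $\gamma<1$ combine Lemma~\ref{cheb} and Theorem~\ref{main}. The
case $\gamma=1$ follows from the cases $\gamma<1$, because
$\theta(\beta)\le\theta(0)+\beta$.
\end{proof}

\section{Two examples}

We now show that both theorems have the right exponent.

\begin{theorem}\label{sharp}
Let $0\le\beta<1$ and $0<\e<1/2$. There is a discrete g-number system
that satisfies the PNT and \eqref{pt}, with $a>0$ and some
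$\gamma>1-\beta$, but for which the following bound is false:
\begin{equation}\label{false}
M(x)\ll x(\log x)^{\theta(\beta)-1-\e}.
\end{equation}
\end{theorem}

Such a system also satisfies \eqref{int} and \eqref{wc}. From now on
$\beta$ and $\e$ are fixed. Our first example is continuous, and the
second is its discretization. As in \cite{V}, we modulate the prime
density by trigonometric polynomials of growing frequency and test
$1/\zeta$ at those frequencies; here the remainder in $N$ must be
controlled as well. The polynomial comes from duality, a standard tool
for extremal problems of Landau's type (cf.~\cite{R}).

\begin{lemma}\label{dual}
There are $\alpha>0$, $0<c<\min\{1,\beta+\alpha\}$, and a non-negative
polynomial $f(y)=1+2\sum_{k=1}^Kc_k\cos ky$ such that $-1<c_k\le c$
for all $k$ and
\[
-c_1-\alpha>\theta(\beta)-\e.
\]
\end{lemma}

\begin{proof}
For a probability measure $\rho$ on the circle let
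$\rho_k=\int\cos ky\dd\rho$. For a finitely supported sequence
$b=(b_k)_{k\ge2}$ with $b_k\ge0$ and $\sum b_k\le1$ let
\[
\Phi(\rho,b)=-\rho_1+\sum_{k\ge2}b_k(\beta-\rho_k).
\]
By definition, $\theta(\beta)=\inf_b\max_\rho\Phi$. Both variables
range over convex sets, that of $\rho$ is weak-$*$ compact, and $\Phi$
is affine and continuous in each variable. The minimax theorem
\cite{Si} thus provides $\rho$ with
\[
\theta(\beta)=\inf_b\Phi(\rho,b)=-\rho_1-\alpha_0,\qquad
\alpha_0=\sup_{k\ge2}\max\{\rho_k-\beta,0\}.
\]
Take $\alpha=\alpha_0+\e/2$ and $c_k=(1-k/(K+1))\rho_k$ with $K$
large. Then $f\ge0$, being a Fej\'er mean of the even part of $\rho$.
Also $|c_k|<1$ and $c_k\le\beta+\alpha_0$ for all $k$ (note that
$c_1<0$), so a suitable $c$ exists.
\end{proof}

\begin{example}\label{ex1}
Fix $\gamma$ with $1-\beta<\gamma<1-c+\alpha$. For a sequence
$1=U_0<U_1<\cdots$ to be chosen, put $t_j=U_j^\alpha$ and define a
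system by
\[
\mathrm{d}P(v)=\sum_{j\ge1}f(t_jv)w_j(v)\dd v,\qquad
w_j(v)=\frac{e^{-v/U_j}-e^{-v/U_{j-1}}}v.
\]
We require $t_j\ge4Kt_{j-1}$ and $\log U_j\ge U_{j-1}$. Since
$\sum_jw_j(v)=(1-e^{-v})/v$, direct integration gives
\[
\psi(e^u)=e^u-1-u+O\Big(e^u\sum_je^{-u/U_j}/t_j\Big)\sim e^u,
\]
so the PNT holds. Furthermore,
\[
Z(s)=\frac{s+1}s\prod_{j\ge1}Z_j(s),\qquad
Z_j(s)=\prod_{0<|k|\le K}
\Big(\frac{s-ikt_j+1/U_{j-1}}{s-ikt_j+1/U_j}\Big)^{c_{|k|}}.
\]

To estimate $N$, write
$\exp^*((f(t_jv)-1)w_j(v)\dd v)=\delta_0+r_j$, with $\delta_0$ the
unit mass at $0$. The measure $r_j$ is absolutely continuous and has
finite absolute moments of all orders. The function
$u\mapsto r_j(u,\infty)$, $u\ge0$, has Laplace transform
$(Z_j(0)-Z_j(s))/s$. This is analytic off the segments
$ikt_j+[-1/U_{j-1},-1/U_j]$, $0<|k|\le K$, and vanishes at infinity.
Since $|c_k|<1$, we may shrink the inversion contour onto the
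segments. On each of them $|s|\ge t_j$, and the factors of $Z_j$
belonging to the other segments are bounded. With
$L=1/U_{j-1}-1/U_j\le1$ we get, uniformly in the choice of the
sequence,
\[
r_j(u,\infty)\ll\frac{Le^{-u/U_j}}{t_j}\sum_{k=1}^K
\int_0^1e^{-Luz}\Big(\frac{1-z}z\Big)^{c_k}\dd z
\ll\frac{e^{-u/U_j}(1+u)^{c-1}}{t_j}.
\]
Consequently
\[
\eta_j:=\sup_{u\ge0}(1+u)^\gamma|r_j(u,\infty)|
\ll U_j^{-\alpha}(1+U_j^{\gamma+c-1}),
\]
which tends to $0$ as $U_j\to\infty$.

Let $H_0=\delta_0$ and $H_j=H_{j-1}+r_j*H_{j-1}$. Choose the $U_j$
successively so large that
$\eta_j\int(1+v)^\gamma|\mathrm{d}H_{j-1}(v)|\le4^{-j}$. In view of
\begin{equation}\label{peetre}
1+u\le(1+\max\{u-v,0\})(1+v),\qquad u,v\ge0,
\end{equation}
we then have $|(r_j*H_{j-1})(u,\infty)|\le4^{-j}(1+u)^{-\gamma}$ for
$u\ge0$. The case $u=0$ shows that the total mass of $H_j$ tends to a
limit $a\ge2/3$. The product formula for $Z(s)/(s+1)$ now gives
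\begin{equation}\label{n}
n(u):=e^{-u}N(e^u)=\lim_{j\to\infty}H_j[0,u]=a+O((1+u)^{-\gamma}),
\end{equation}
that is, \eqref{pt}.

Finally, let $s_j=1/U_j+it_j$. The factor of $Z_j(s_j)$ with $k=1$ is
$\asymp(U_j/U_{j-1})^{c_1}$. Every other factor of any $Z_l(s_j)$ is
$\exp(O(1/t_l))$, because $|t_j-kt_l|\ge t_l/2$. Hence
\begin{equation}\label{big}
|Z(s_j)|^{-1}=U_j^{-c_1+o(1)}.
\end{equation}
On the other hand, as $\theta(\beta)>\e$, the bound \eqref{false}
would give
\[
\frac1{Z(s_j)}=(1+s_j)\int_1^\infty\frac{M(x)}{x^{s_j+2}}\dd x
\ll U_j^{\alpha+\theta(\beta)-\e}.
\]
By Lemma~\ref{dual}, this is incompatible with \eqref{big}.
\end{example}

\begin{example}
Following Diamond \cite{Di}, we take the g-primes $p_k=\Pi^{-1}(k)$,
with $\Pi$ from Example~\ref{ex1}, and mark the functions of this
discrete system by a subscript $d$. Then
$\Pi_d(x)=\Pi(x)+O(\sqrt x)$, so the PNT persists. Let $G=P_d-P$.
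Integration by parts and the boundedness of $f$ give, for
$2\le w<w'$ and $\sigma\ge0$,
\begin{equation}\label{G}
\int_{(w,w']}e^{-sv}\dd G(v)\ll|1+s|e^{-w/2},\qquad
|G|(0,w]\ll\log w.
\end{equation}
Splitting at $w=2\log t_j$, we find
$\log(Z_d/Z)(s_j)=\int e^{-s_jv}\dd G\ll\log\log t_j$. So $Z_d$ also
satisfies \eqref{big}, and \eqref{false} fails for $M_d$.

It remains to estimate $n_d(u)=(n*\exp^*G)(u)$ for large $u$, where
$n$ is taken to be $0$ on the negative axis. Let $W=C\log u$, and let
$G_1$ and $G_2$ be the restrictions of $G$ to $(0,W]$ and $(W,u]$.
Then $n_d(u)=(n*\exp^*G_1*\exp^*G_2)(u)$.

We have $n=\nu*E$, where $E(v)=e^{-v}$ for $v\ge0$ and $E(v)=0$
otherwise. The bound for $\Pi_d-\Pi$ shows that $E*G_2\ll e^{-W/2}$ on
$[0,u]$. Also $\nu[0,u]\ll u$ and, by \eqref{G},
$\exp^*G_1*(\exp^*G_2-\delta_0)$ is the convolution of $G_2$ with a
measure of total variation $u^{O(1)}$, the exponent being independent
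of $C$. For large enough $C$ it follows that
\[
n_d(u)=(n*\exp^*G_1)(u)+O(u^{-\gamma}).
\]
Next, by \eqref{G},
\[
\int(1+v)^\gamma\dd|\exp^*G_1|\ll W^\gamma\int e^{v/W}\dd|\exp^*G_1|
\le W^\gamma\exp\big(e|G|(0,W]\big)\le W^{O(1)}.
\]
So \eqref{n} and \eqref{peetre} yield
$n_d(u)=ae^{G(0,W]}+O(W^{O(1)}u^{-\gamma})$. By \eqref{G} again,
$G(0,W]=g_0+O(e^{-W/2})$ for a real constant $g_0$. Thus $N_d$
satisfies \eqref{pt}, with density $ae^{g_0}>0$, for every exponent
smaller than $\gamma$. Since $\gamma>1-\beta$, this proves
Theorem~\ref{sharp}.
\end{example}

\end{document}
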